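# The global crystal base and affine Kazhdan–Lusztig polynomials by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Goodman–Wenzl and Varagnolo–Vasserot that the coefficients of the lower global crystal base of the basic $U_v(\widehat{\mathfrak{sl}}_l)$-module are affine Kazhdan–Lusztig polynomials. In the antispherical module, each Chevalley generator $f_i$ becomes a quantum integer times an orthogonal projection, and this projection commutes with the bar involution. The argument is the same for all ranks and levels, and for regular and singular weights.

## 1. Introduction

Lascoux, Leclerc and Thibon [LLT] studied the polynomials $d_{\lambda,\mu}(v)$ which express the lower global crystal base of the basic $U_v(\widehat{\mathfrak{sl}}_l)$-module in terms of Young diagrams. They conjectured, and Ariki [A] proved, that the values at $v=1$ are decomposition numbers for Hecke algebras of type $A$ at an $l$-th root of unity. A second family, the affine Kazhdan–Lusztig polynomials $n_{x,y}(v)$, appears in Soergel's character formula for tilting modules [S]. Goodman and Wenzl [GW1, Theorem 5.3] proved that

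$$d_{\lambda,\mu}(v)=n_{\lambda+\rho,\mu+\rho}(v)$$

for diagrams with at most $k$ rows, where the right side is taken for $\mathfrak{sl}_k$ at level $l$.

In this note we derive the identity from one inner product computation. We send a diagram $\lambda$ to a weighted sum of the alcoves surrounding $\lambda+\rho$, regarded as an element of the antispherical module. For a fixed orbit of the affine Weyl group, these sums span a joint eigenspace of wall-crossing operators. Those operators are symmetric and commute with the bar involution, so the orthogonal projection onto the eigenspace commutes with it too. The computation shows that $f_i$ is a quantum integer times this projection. Global basis elements therefore have self-dual images, and the identity follows.

The proof in [GW1] first assumes $k\le l$. It shows that $d_{\lambda,\mu}$ depends only on faces, passes from faces to alcoves one dimension at a time, and matches two recursions. A further induction along ladder tableaux changes the level and covers $k>l$. Varagnolo and Vasserot [VV] obtained the identity independently, through the $q$-wedge realization of Fock space [KMS], and Leclerc and Thibon [LT] give an algebraic account of that approach. It also treats the canonical basis of the whole Fock space, which we do not consider. Ryom-Hansen [R] gave another proof, by extending Soergel's algorithm to singular weights. The proof below needs no algorithm for either basis, no change of level and no $q$-wedges. Its only Hecke algebra calculation concerns a symmetric $2\times2$ matrix.

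The closest earlier work is [GW2] and [R], and we borrow from both. Our sums of alcoves are the elements $N_F$ of [GW2, §1.5]. That paper takes $l$ above the dual Coxeter number and builds path operators by multiplying by the Kazhdan–Lusztig elements of longest words in parabolic subgroups. It notes without proof, in §3.4, that in type $A$ these operators correspond to the $f_i$. Our projections agree with those multiplications up to scalars, although we do not use this. The device of adding half a node to a diagram is from [R, §5]. Our contribution is to treat $f_i$ as an orthogonal projection. Together with a length estimate for the empty diagram, this proves the theorem for all $k$ and $l$ at once.

## 2. Preliminaries

Fix integers $k\ge1$ and $l\ge2$. Congruences are modulo $l$. Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\mathbb R^k$, and put

$$\rho=(k-1,\dots,1,0),\qquad \mathcal C=\{t\in\mathbb R^k:t_1>\dots>t_k\}.$$

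All modules are over $\mathbb Q(v)$, and $[m]=(v^m-v^{-m})/(v-v^{-1})$. Bar involutions are semilinear for $v\mapsto v^{-1}$, and their fixed points are called *self-dual*.

A *hyperplane* always means one of the form $t_p-t_q=nl$, with $p<q$ and $n\in\mathbb Z$. Its *positive side* is $t_p-t_q>nl$. The reflections in the hyperplanes generate the affine Weyl group $\mathcal W$. It consists of the coordinate permutations followed by translations by vectors of $l\mathbb Z^k$ with sum zero. Thus the orbit of a point of $\mathbb Z^k$ is determined by its coordinate sum and its multiset of residues. For points with equal sums, conjugacy under $\mathcal W$ is the same as conjugacy of the corresponding $\mathfrak{sl}_k$-weights.

The *alcoves* are the components of the complement of the hyperplanes. Let $\mathcal A^+$ be the set of alcoves in $\mathcal C$, and let $\mathcal S$ be the set of reflections in the walls of $A^+=\{t_1>\dots>t_k>t_1-l\}$. We use the following standard facts [H, Chapter 4].

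- The group $\mathcal W$ is simply transitive on alcoves, so it also acts on the right by $(wA^+)u=wuA^+$. The Coxeter length of $w$ is the number $\ell(A)$ of hyperplanes separating $A=wA^+$ from $A^+$.
- For $s\in\mathcal S$, exactly one hyperplane separates $A$ from $As$. We write $A\prec As$ if $As$ is on its positive side.
- An orbit $O\subset\mathbb R^k$ meets the closure of each alcove in exactly one point. The stabilizer of its point $o$ in the closure of $A^+$ is generated by a subset $\mathcal S_O\subseteq\mathcal S$.

The *star* $\operatorname{St}(x)$ of a point $x\in\mathbb R^k$ is the set of alcoves whose closure contains $x$. It is contained in $\mathcal A^+$ if and only if $x\in\mathcal C$. For $x\in O$ we have $\operatorname{St}(x)=\{wA^+:wo=x\}$. So the stars of the points of $O$ are disjoint, and they are the orbits of $\langle\mathcal S_O\rangle$ acting on the right.

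For $A\in\operatorname{St}(x)$, let $h(A,x)$ be the number of hyperplanes through $x$ which have $A$ on their negative side. Let $a^+(x)$ be the unique alcove of the star with $h=0$.

**Lemma 2.1.** *Let $x\in\mathbb R^k$, and divide $\{1,\dots,k\}$ into classes by the relation $x_p-x_q\in l\mathbb Z$. Then*

$$\sum_{A\in\operatorname{St}(x)}v^{2h(A,x)}=\prod_{\text{classes }I}\ \prod_{j=1}^{|I|}\bigl(1+v^2+\dots+v^{2(j-1)}\bigr).$$

*Proof.* The hyperplanes through $x$ are $t_p-x_p=t_q-x_q$, for $p<q$ in the same class. An alcove of the star therefore amounts to an ordering of the numbers $t_p-x_p$ within each class, and $h$ counts the inversions relative to decreasing order. The formula is the usual generating function for permutations by inversions. ∎

## 3. The Fock space

The Fock space $\mathcal F$ has the Young diagrams as a basis. We give the node in row $r$ and column $c$ the residue $c-r+k-1$ modulo $l$. The other usual conventions merely relabel the operators $f_i$. An *indent* or *removable* $i$-node is a node of residue $i$ which can be added to or removed from the diagram, respectively. The action is

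$$f_i\lambda=\sum_\nu v^{N(\lambda,\nu)}\nu .$$

Here $\nu$ runs over the diagrams obtained by adding an $i$-node to $\lambda$, and $N(\lambda,\nu)$ is the number of indent $i$-nodes minus the number of removable $i$-nodes of $\lambda$ in the rows above the new node.

Call the vectors $f_{i_n}\cdots f_{i_1}\emptyset$ *monomials*. They span the basic module $M$, and the bar involution of $M$ fixes each of them. The lower global crystal base of $M$ consists of vectors

$$G(\mu)=\sum_\lambda d_{\lambda,\mu}(v)\,\lambda$$

indexed by the $l$-regular diagrams $\mu$, those with no $l$ nonempty rows of equal length. We use only the two properties which characterize $G(\mu)$ in $M$ ([K], [LLT, §6]):

- **(G1)** $G(\mu)\in\mu+\sum_\lambda v\mathbb Q[v]\,\lambda$.
- **(G2)** $G(\mu)$ is self-dual.

The $f_i$ preserve the span of the diagrams with more than $k$ rows. Let $\mathcal F_k$ be the quotient by this span. In $\mathcal F_k$ we write $|x\rangle$ for the diagram $\lambda$ with $\lambda+\rho=x$.

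**Lemma 3.1.** *In $\mathcal F_k$,*

$$f_i|x\rangle=\sum_{\substack{r:\ x_r\equiv i\\ x+\epsilon_r\in\mathcal C}}v^{\alpha_r-\beta_r}\,|x+\epsilon_r\rangle,$$

*where $\alpha_r=\#\{q<r:x_q\equiv i\}$ and $\beta_r=\#\{q<r:x_q\equiv i+1\}$.*

*Proof.* A node can be added in row $r\le k$ exactly when $x+\epsilon_r\in\mathcal C$, and its residue is $x_r$. Fix such an $r$ with $x_r\equiv i$, and let $q<r$. Row $q$ has an indent $i$-node exactly when $x_q\equiv i$, except if $q>1$ and $x_{q-1}=x_q+1$. It has a removable $i$-node exactly when $x_q\equiv i+1$, except if $x_{q+1}=x_q-1$. The second exception cannot occur for $q=r-1$, because $x+\epsilon_r\in\mathcal C$. So the exceptions come in pairs of consecutive rows above row $r$, one of each kind, and they cancel. ∎

For an orbit $O\subset\mathbb Z^k$, let $\mathcal F_O$ be the span of the basis vectors $|x\rangle$ with $x\in O$. Then $\mathcal F_k=\bigoplus_O\mathcal F_O$. If the residue $i$ does not occur in the points of $O$, then $f_i\mathcal F_O=0$. Otherwise the points $x+\epsilon_r$ with $x\in O$ and $x_r\equiv i$ all have the same sum and the same residues. They therefore lie in one orbit $O'$, and $f_i\mathcal F_O\subseteq\mathcal F_{O'}$.

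## 4. Comparison with affine Kazhdan–Lusztig polynomials

We follow the conventions of [S]. The antispherical module $\mathcal N$ of the Hecke algebra of $(\mathcal W,\mathcal S)$ has a basis $\{N_A:A\in\mathcal A^+\}$. The generators $C_s=H_s+v$ act on the right by

$$N_AC_s=\begin{cases}N_{As}+vN_A&\text{if }As\in\mathcal A^+\text{ and }A\prec As,\\ N_{As}+v^{-1}N_A&\text{if }As\in\mathcal A^+\text{ and }As\prec A,\\ 0&\text{if }As\notin\mathcal A^+.\end{cases}\tag{4.1}$$

The bar involution of $\mathcal N$ commutes with every $C_s$ and satisfies

$$\overline{N_A}\in N_A+\sum_{\ell(B)<\ell(A)}\mathbb Z[v,v^{-1}]\,N_B.\tag{4.2}$$

For each $A\in\mathcal A^+$ there is a unique self-dual element $\underline N_A=\sum_Bn_{B,A}N_B$ in $N_A+\sum_Bv\mathbb Z[v]N_B$ ([D], [S, §3]). For $x,y\in\mathcal C$, one defines $n_{x,y}=n_{a^+(x),a^+(y)}$ if $x\in\mathcal Wy$, and $n_{x,y}=0$ otherwise.

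**Theorem 4.1** ([GW1], [VV]). *Let $\lambda$ and $\mu$ be Young diagrams of equal size with at most $k$ rows, and suppose that $\mu$ is $l$-regular. Then $d_{\lambda,\mu}(v)=n_{\lambda+\rho,\mu+\rho}(v)$.*

The proof takes three lemmas. Give $\mathcal N$ the symmetric bilinear form for which the $N_A$ are orthonormal. For $x\in\mathcal C$ put

$$E_x=\sum_{A\in\operatorname{St}(x)}v^{h(A,x)}N_A,$$

and define a linear map $\Psi:\mathcal F_k\to\mathcal N$ by $\Psi|x\rangle=E_x$.

For an orbit $O$, let $\mathcal E_O$ be the span of the $E_y$ with $y\in O\cap\mathcal C$. These vectors have disjoint supports, and $(E_y,E_y)\ne0$. Hence $\mathcal N=\mathcal E_O\oplus\mathcal E_O^\perp$, and the orthogonal projection onto $\mathcal E_O$ is

$$P_O\,\xi=\sum_{y\in O\cap\mathcal C}\frac{(\xi,E_y)}{(E_y,E_y)}\,E_y.\tag{4.3}$$

**Lemma 4.2.** *The projection $P_O$ commutes with the bar involution.*

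*Proof.* For $s\in\mathcal S_O$, let $D_s$ be the operator $C_s-[2]$ on $\mathcal N$. It commutes with the involution. It therefore suffices to show that

$$\mathcal E_O=\bigcap_{s\in\mathcal S_O}\ker D_s,\qquad \mathcal E_O^\perp=\sum_{s\in\mathcal S_O}\operatorname{im}D_s,$$

since both summands of $\mathcal N$ are then stable under the involution.

By (4.1), the matrix of $D_s$ is block diagonal. It has a block

$$\begin{pmatrix}-v^{-1}&1\\1&-v\end{pmatrix}$$

for each pair $A\prec As$ in $\mathcal A^+$, and a block $(-[2])$ for each remaining alcove of $\mathcal A^+$. Write $\xi=\sum\xi_AN_A$, with $\xi_A=0$ for $A\notin\mathcal A^+$. Then $\xi\in\ker D_s$ if and only if $\xi_A=v\xi_{As}$ for all alcoves $A\prec As$, whether in $\mathcal A^+$ or not.

Such a pair lies in the star of a single $y\in O$, and $h(A,y)=h(As,y)+1$. Each star is one orbit of $\langle\mathcal S_O\rangle$. So $\xi$ lies in all the kernels if and only if $v^{-h(A,y)}\xi_A$ is constant on $\operatorname{St}(y)$ for every $y\in O$. If $y\notin\mathcal C$, the star contains an alcove outside $\mathcal A^+$, and the constant must be zero. This proves the first equality.

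The second follows by taking orthogonal complements. Indeed, the $D_s$ are symmetric, and the stars split $\mathcal N$ into an orthogonal sum of finite-dimensional subspaces which they preserve. ∎

**Lemma 4.3.** *Suppose that the residue $i$ occurs in the points of an orbit $O\subset\mathbb Z^k$, and let $O'$ be as in Section 3. Let $m$ be the number of coordinates congruent to $i+1$ in a point of $O$. Then*

$$\Psi(f_iu)=[m+1]\,P_{O'}\Psi(u)\qquad\text{for all }u\in\mathcal F_O.$$

*Proof.* Take $u=|x\rangle$. We compute $P_{O'}E_x$ from (4.3). Recall that the closure of an alcove is defined by inequalities $t_p-t_q\le nl$ with $p\ne q$, which are strict on the alcove itself.

First we find the terms which can contribute. Given $A\in\operatorname{St}(x)$, pick $t\in A$, and among the indices $r$ with $x_r\equiv i$ choose one maximizing $t_r-x_r$. Then $x+\epsilon_r$ lies in the closure of $A$. For otherwise, since $x$ is integral, some defining inequality $t_r-t_q\le nl$ would be an equality at $x$. This would give $x_q\equiv i$ and $t_r-x_r<t_q-x_q$, contrary to the choice of $r$. The closure of $A$ contains just one point of $O'$, so only points $y=x+\epsilon_r$ with $x_r\equiv i$ contribute to (4.3).

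Fix such a $y$ in $\mathcal C$, and let $z=x+\tfrac12\epsilon_r$. Then

$$\operatorname{St}(x)\cap\operatorname{St}(y)=\operatorname{St}(z).$$

The inclusion $\subseteq$ holds by convexity. The reverse inclusion holds because the coordinate differences of $x$ and $y$ are integers within $\tfrac12$ of those of $z$.

Let $A\in\operatorname{St}(z)$. Every hyperplane through $z$ contains both $x$ and $y$. For any other hyperplane, $A$ is on the same side as $z$.

- The hyperplanes through $x$ but not $z$ correspond to the pairs $\{q,r\}$ with $q\ne r$ and $x_q\equiv i$. The point $z$ is on the negative side exactly when $q<r$.
- The hyperplanes through $y$ but not $z$ correspond to the pairs $\{q,r\}$ with $x_q\equiv i+1$. The point $z$ is on the negative side exactly when $q>r$.

In the notation of Lemma 3.1, this says that $h(A,x)=h(A,z)+\alpha_r$ and $h(A,y)=h(A,z)+m-\beta_r$. Hence

$$(E_x,E_y)=v^{m+\alpha_r-\beta_r}(E_z,E_z).$$

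The classes of Lemma 2.1 for $y$ arise from those for $z$ by joining the singleton $\{r\}$ to the $m$ indices with $x_q\equiv i+1$. Hence

$$(E_y,E_y)=(1+v^2+\dots+v^{2m})(E_z,E_z)=v^m[m+1]\,(E_z,E_z).$$

The coefficient of $E_y$ in $[m+1]P_{O'}E_x$ is therefore $v^{\alpha_r-\beta_r}$, in agreement with Lemma 3.1. ∎

**Lemma 4.4.** *The element $\Psi(\emptyset)=E_\rho$ is self-dual.*

*Proof.* For $y\in\mathcal C$ and $A\in\operatorname{St}(y)$, counting separating hyperplanes gives

$$\ell(A)=\sum_{p<q}\Bigl\lfloor\frac{y_p-y_q}{l}\Bigr\rfloor-h(A,y).$$

In particular, $a^+(\rho)$ is the unique longest alcove in $E_\rho$, and it has coefficient $1$. By (4.2), the difference $\overline{E_\rho}-E_\rho$ involves only alcoves shorter than $a^+(\rho)$.

By Lemma 4.2 this difference lies in $\mathcal E_{\mathcal W\rho}$. If it were nonzero, it would involve $a^+(y)$ for some integral $y\in\mathcal C$. But $y_p-y_q\ge q-p=\rho_p-\rho_q$ for $p<q$, so $\ell(a^+(y))\ge\ell(a^+(\rho))$, a contradiction. ∎

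*Proof of Theorem 4.1.* The image in $\mathcal F_k$ of a monomial $f_{i_n}\cdots f_{i_1}\emptyset$ lies in a single $\mathcal F_O$, and $\Psi$ takes it to a self-dual element. This follows by induction on $n$: Lemma 4.4 is the case $n=0$, and Lemmas 4.2 and 4.3 give the inductive step, since $[m+1]$ is self-dual.

Write $G(\mu)$ as a linear combination of monomials. By (G2) we may average this expression with its image under the involution, and so assume that the coefficients are self-dual. Collecting the monomials belonging to an orbit $O$, we see that

$$\xi_O=\sum_{\lambda:\ \lambda+\rho\in O}d_{\lambda,\mu}(v)\,E_{\lambda+\rho}$$

is self-dual.

Put $\eta=\xi_O-\underline N_{a^+(\mu+\rho)}$ if $\mu+\rho\in O$, and $\eta=\xi_O$ otherwise. Then $\eta$ is self-dual, and by (G1) its coefficients in the basis $\{N_A\}$ lie in $v\mathbb Q[v]$. If $\eta\neq0$, then by (4.2) the coefficient of a longest alcove occurring in $\eta$ is a nonzero self-dual element of $v\mathbb Q[v]$. There is no such element, so $\eta=0$.

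Now take $O=\mathcal W(\lambda+\rho)$. The stars of the points of $O$ are disjoint, so the coefficient of $N_{a^+(\lambda+\rho)}$ in $\xi_O$ is $d_{\lambda,\mu}(v)$. Since $\eta=0$, this coefficient equals $n_{a^+(\lambda+\rho),\,a^+(\mu+\rho)}$ if $\mu+\rho\in O$, and is zero otherwise. In both cases it is $n_{\lambda+\rho,\mu+\rho}(v)$. ∎
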